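# Symmetry operators of the Fokker–Planck equation on curved manifolds

Claude

*Autonomous unpublished manuscript*

*ABSTRACT*

We find all differential symmetry operators, of every order, of the kinetic Fokker–Planck equation for three classes of Riemannian metrics. On a space of constant nonzero curvature, and on every closed non-flat surface, they are polynomials in the Fokker–Planck operator and the lifted Killing fields. For a generic metric in any dimension, only polynomials in the Fokker–Planck operator remain. In none of these cases are there enough commuting operators for a complete separation of variables, whatever external force is added.

## INTRODUCTION

Let $M$ be a connected smooth Riemannian manifold of dimension $d\ge2$. The Fokker–Planck equation for a density $n(t,x,v)$ is

$$\frac{\partial n}{\partial t}=Ln,\qquad L=k\,g^{ij}\frac{\partial^2}{\partial v^i\partial v^j}-v^i\frac{\partial}{\partial x^i}+\Gamma^i_{jl}v^jv^l\frac{\partial}{\partial v^i}+\alpha v^i\frac{\partial}{\partial v^i}+\alpha d. \tag{1}$$

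Here $v^i$ are contravariant velocities, $k>0$, and $\alpha$ is any real number. Repeated indices are summed.

Tanski [1] derived (1) and its covariant and physical forms, and proposed separation of variables as an application. Separation is governed by symmetry operators [2]. These are linear differential operators $S$ in $(x,v)$ of finite order, with smooth coefficients that may depend on $t$, such that

$$\frac{\partial S}{\partial t}=[L,S]. \tag{2}$$

The obvious examples are $L$ and the lifts of Killing fields $Z$,

$$\hat Z=Z^i\frac{\partial}{\partial x^i}+v^j\frac{\partial Z^i}{\partial x^j}\frac{\partial}{\partial v^i}. \tag{3}$$

On the flat line, separation of variables was treated in [3]. For $\alpha=0$ the symmetry operators of all orders on the line were found in [4]; they form a Weyl algebra with four generators. The curved equation has been studied mainly for its regularity, spectrum and convergence to equilibrium [5, 6]. We know of no earlier classification of its symmetry operators.

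**Theorem.** *Suppose that*

*(a) $M$ has constant nonzero sectional curvature, or*

*(b) $M$ is a closed non-flat surface.*

*Then every symmetry operator is independent of $t$. On the universal cover it is a polynomial in $L$ and the operators $\hat Z$.*

*(c) On any manifold of dimension $d\ge2$ there is a residual set of metrics, in the $C^\infty$ topology, for which every symmetry operator over any connected open subset is a polynomial in $L$ with constant coefficients.*

## 1. Weighted symbols

The coefficients of $S$ are polynomials in the velocities. To see this, use components $w^i$ in an orthonormal frame. Then $L$ is $k\Delta_w$ plus a first order operator with coefficients polynomial in $w$. Let $s_j$ be the part of degree $j$ of the full symbol of $S$, and let $\eta_i$ be the momentum of $w^i$.

The terms of degree $j+1$ in (2) express $\eta_i\,\partial s_j/\partial w^i$ through $s_{j+1},s_{j+2},\dots$. If the latter are polynomial in $w$, then all sufficiently high $w$-derivatives of $s_j$ are Killing tensors of Euclidean $w$-space. Such tensors have polynomial coefficients, of degree at most their rank. Descending induction proves the claim, with degrees bounded in terms of the order of $S$.

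Give $v$, $\partial/\partial v$, $\partial/\partial x$ the weights $1,2,3$. A commutator loses weight 3, and its leading part is the Poisson bracket of the leading parts. We call these leading parts *symbols*. They belong to the algebra $\mathcal P$ of functions on $T^*(TM)$ that are polynomial in $v$, the vertical momentum $\eta$ and the horizontal momentum $\xi$.

The operator $L$ has weight 4 and symbol $k|\eta|^2-\langle\xi,v\rangle$. After rescaling $v$ by a constant, this is a constant multiple of

$$H=\tfrac12|\eta|^2+\langle\xi,v\rangle. \tag{4}$$

This is the Hamiltonian of Riemannian cubics [7, 8]. The symbol of $\hat Z$ is

$$\mu_Z=\langle\xi,Z\rangle+\langle\eta,\nabla_vZ\rangle. \tag{5}$$

Put $D=\{H,\cdot\}$. In each case of the Theorem we shall prove the following statement, with no $\mu_Z$ present in case (c).

**(A)** *If $G\in\mathcal P$ and $D^2G=0$, then on the universal cover $G$ is a polynomial in $H$ and the $\mu_Z$. In particular, $DG=0$.*

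Statement (A) implies the Theorem. Let $S$ have weight $l$ and symbol $F(t)$. The terms of weight $l+1$ in (2) give $DF=0$. By (A), $F(t)$ is the symbol of a polynomial $S_1(t)$ in $L$ and the $\hat Z$.

Let $G$ be the part of weight $l-1$ of $S-S_1$. By (2), $DG$ is a nonzero constant times $\partial_tF$. Hence $D^2G=0$, and (A) gives $\partial_tF=0$. So $S_1$ can be chosen independent of $t$, and $S-S_1$ is a symmetry operator of lower weight. Induction completes the argument.

In case (a) we work on the universal cover throughout. For a closed surface of nonconstant curvature, the cover has at most one Killing field up to a factor (section 4). The expression of $F$ through $H$ and $\mu_Z$ is then unique, so $S_1$ descends to $M$.

## 2. Polar coordinates for velocities

Let $UM$ be the unit tangent bundle. Put

$$v=ue,\qquad \eta=pe+\sigma/u,\qquad |e|=1,\quad \sigma\perp e. \tag{6}$$

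Then $(u,p)$ are canonical variables, and $(x,e,\xi,\sigma)$ is a point of $T^*(UM)$. We write

$$c=\langle\xi,e\rangle,\quad \sigma'=ce-\xi,\quad W=\tfrac12|\sigma|^2,\qquad H=\tfrac12p^2+uc+W/u^2. \tag{7}$$

The field $X=\{c,\cdot\}$ moves $(x,e)$ along a geodesic and transports $\sigma$ as a normal Jacobi field. The field $Y=\{W,\cdot\}$ rotates $e$ and $\sigma$ in their plane with angular speed $|\sigma|$, keeping $x$ and $\xi$ fixed. Thus

$$Xc=0,\quad X\sigma=\sigma',\quad X\sigma'=-R(\sigma,e)e,\qquad Yc=-XW. \tag{8}$$

Let $\mathcal B$ be the algebra of functions on $T^*(UM)$ that are polynomial in $e,\xi,\sigma$. *Degree* will mean degree in $(\xi,\sigma)$. We use two subalgebras:

- $\mathcal N$ consists of the *nilpotent* functions, those with $X^\nu f=0$ for some $\nu$.
- $\mathcal K$ consists of the functions with $Xf=Yf=0$. It contains all $\mu_Z$.

For $h\in\mathcal N$, the expression $h_\tau=e^{-\tau X}h$ is a polynomial in $\tau$.

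Call a polynomial $\Psi\in\mathcal B[\tau]$ *exact* if there is a polynomial $\Phi\in\mathcal B[\tau]$ with

$$\Psi=2\tau(\partial_\tau+X)\Phi-\Phi. \tag{9}$$

The coefficients of $\Phi$ are determined by

$$(2j-1)\Phi_j=\Psi_j-2X\Phi_{j-1}, \tag{10}$$

and exactness means that this recursion terminates. So every polynomial with coefficients in $\mathcal N$ is exact. A function independent of $\tau$ is exact only if it lies in $\mathcal N$.

Consider the following property of the metric.

**(R)** *If $h\in\mathcal N$ and $\varphi\in\mathcal K$ are homogeneous of degrees $r$ and $r-1$, and $Yh_\tau-\varphi W$ is exact, then $\varphi=0$ and $h\in\mathcal K$.*

We show that (R) determines all solutions of $D^2G=0$. We work with the elements of $\mathcal B[u,u^{-1},p]$ that are unchanged when $u,p,e,\sigma$ all change sign. They include $\mathcal P$. All functions may be taken homogeneous in weight. By (7),

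$$D=D_0+D_1+D_2,\qquad D_0=p\partial_u+uX,\quad D_1=-c\partial_p+u^{-2}Y,\quad D_2=2Wu^{-3}\partial_p, \tag{11}$$

and $D_j$ raises degree by $j$.

*The equation $DF=0$.* Write $F=F_0+F_1+\dots$ in consecutive degrees, with $F_0\neq0$. Then $D_0F_0=0$. The lowest power of $u$ in $F_0$ must be $u^0$, since otherwise its image under $p\partial_u$ could not cancel. Put $\tau=u^2/2p$, so that $D_0=u(\partial_\tau+X)$ at fixed $p$. We obtain

$$F_0=p^mh_\tau,\qquad h\in\mathcal N,\quad m\ge0. \tag{12}$$

The next equation is $D_0F_1=-D_1F_0$. Its right side contains no power of $u$ below $u^{-2}$. Counting weights, we have $F_1=u^{-1}p^{m-1}\Phi(\tau)$ with a polynomial $\Phi$. Substitution gives

$$2\tau(\partial_\tau+X)\Phi-\Phi=-Yh_\tau+2\tau c\,(m-\tau\partial_\tau)h_\tau. \tag{13}$$

The last term has coefficients in $\mathcal N$. Hence $Yh_\tau$ is exact, and (R) gives $h\in\mathcal K$.

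Half a period of $Y$ changes the signs of $e$ and $\sigma$ and preserves $h$. Therefore $m$ is even. Subtracting $(2H)^{m/2}h$ from $F$ raises the lowest degree and keeps the weight. After finitely many steps we find $F\in\mathcal K[H]$.

*The equation $DG=F$, with $F\in\mathcal K[H]$.* Suppose $F\ne0$. Since $D(up)=2H-3uc$, replacing $G$ by $\frac23HG-\frac13upF$ gives

$$DG=ucF. \tag{14}$$

The two lowest parts of $F$ are $p^m\varphi$ and $mp^{m-2}uc\varphi$, where $0\ne\varphi\in\mathcal K$ has some degree $r-1$.

Suppose that the lowest part of $G$ has degree less than $r$. It has the form (12), and parity of the weight shows that its degree is at most $r-2$. Then (13) holds too, and we remove this part by subtracting an element of $\mathcal K[H]$.

We may therefore assume that the lowest part of $G$ has degree $r$. By (14) it is $p^m(h_\tau+\tau c\varphi)$ with $h\in\mathcal N$. The next equation is treated like (13). Apart from terms with coefficients in $\mathcal N$, it says that $Yh_\tau-\tau\varphi XW$ is exact. Taking $\Phi=\varphi W$ in (9) shows that $2\tau\varphi XW-\varphi W$ is exact. Thus

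$$Yh_\tau-\tfrac12\varphi W\quad\text{is exact}. \tag{15}$$

By (R), $\varphi=0$, a contradiction.

We conclude that **under (R), every $G\in\mathcal P$ with $D^2G=0$ belongs to $\mathcal K[H]$.** It remains to prove (R) and to find $\mathcal K$.

## 3. Nilpotent functions

Fix $\nu$ and a bound on the polynomial degree of $f\in\mathcal B$. Then $X^\nu f=0$ is a linear system of differential equations on $M$ for the coefficients of $f$. Its principal symbol at a covector $\zeta$ is multiplication by $(e\cdot\zeta)^\nu$. This is injective for every complex $\zeta\ne0$, because the complexified fibre of $T^*(UM)\to M$ is irreducible.

In an orthonormal frame the symbol is constant. By the Nullstellensatz, there is a $q$ such that all derivatives of order $q$ of a solution are linear combinations of its lower derivatives. The $(q-1)$-jet of a solution therefore obeys a linear ordinary differential equation along every curve. This gives:

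**(U)** *These solutions form a finite-dimensional space. An element of $\mathcal N$ that vanishes over a nonempty open subset of $UM$ is zero.*

A simple sufficient condition for (R) is:

**(N)** *Every $f\in\mathcal N$ satisfies $Xf=0$.*

Assume (N), and let $h,\varphi$ be as in (R). We may take them real. Then $h_\tau=h$, and $Yh-\varphi W$ lies in $\mathcal N$, so it is killed by $X$. Consequently

$$\{c,h\}=0,\qquad\{XW,h\}=\varphi XW. \tag{16}$$

We compare highest harmonics, as in Guillemin and Kazhdan [9]. On $\sigma\neq0$ the function $\rho=|\sigma|$ generates a Hamiltonian circle action. Every element of $\mathcal B$ has finitely many harmonics for this action. In particular $c=c_++c_-$, with harmonics $\pm1$, and $XW=-i\rho(c_+-c_-)$.

Suppose the highest harmonic $h_j$ of $h$ has $j\ge1$. The harmonics $j+1$ of (16) give $\{c_+,h_j\}=0$ and $\{\rho c_+,h_j\}=0$. Hence $ijc_+h_j=0$. This is impossible, since $c_+\ne0$ on a dense set. So $Yh=0$, and then $\varphi XW=XYh=0$.

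Thus **(N) implies (R).**

## 4. The algebra $\mathcal K$ on a surface

Let $M$ be an oriented surface with Gaussian curvature $K$. Let $\vartheta$ be the angle of $e$, and $e^\perp$ the rotated vector. We regard $\sigma,\sigma'$ as scalars. In the variables $x,\vartheta,c,\sigma,\sigma'$,

$$Y=c\sigma\,\partial_{\sigma'}+\sigma\,\partial_\vartheta-\sigma\sigma'\,\partial_c. \tag{17}$$

The equation $Yf=0$ says that $f$ is a polynomial in $\xi,\sigma$ with coefficients depending only on $x$. Along $X$,

$$\nabla_e\xi=K\sigma e^\perp,\qquad \partial_e\sigma=-\langle\xi,e^\perp\rangle. \tag{18}$$

This is a linear connection of rank 3, the dual of Killing transport [10]. The algebra $\mathcal K$ consists of its parallel polynomials, and the parallel linear functions are the $\mu_Z$. Its curvature is the vertical field $\pm\sigma\,\mathrm{grad}K\cdot\partial_\xi$.

If $K$ is constant, the connection is flat, so $\mathcal K$ is generated by the $\mu_Z$ on the universal cover.

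Otherwise, choose a local orthonormal frame with $e_1$ along $\mathrm{grad}K\neq0$. Every $f\in\mathcal K$ is killed by $\partial_{\xi_1}$. It is also killed by the commutator of $\partial_{\xi_1}$ with transport along $e_2$. By (18), this commutator is constant on each fibre and has $\partial_\sigma$-component $\pm1$. So a homogeneous $f$ is a multiple of a power of one linear function, the same for all $f$.

Parallel transport preserves this property. Hence **on the universal cover, $\mathcal K$ is $\mathbb C$ or $\mathbb C[\mu_Z]$ for a single Killing field $Z$.**

## 5. Constant curvature

By (U), it suffices to work over a small ball. Take curvature 1. Curvature $-1$ gives the same complex variety after some coordinates are multiplied by $i$, and this changes $X,Y$ only by constant factors.

The complexification $\mathcal Y$ of $T^*(UM)$ consists of quadruples in $\mathbb C^{d+1}$ with

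$$x\cdot x=e\cdot e=1,\qquad x\cdot e=x\cdot\xi=x\cdot\sigma=e\cdot\sigma=0. \tag{19}$$

The functions $\mu_Z$ are the entries of the skew matrix $\mu=x\wedge\xi+e\wedge\sigma$.

Each solution space in (U) is a finite-dimensional module over the Killing algebra, hence over $\mathrm{Spin}(d+1,\mathbb C)$. For $y$ in the complex fibre over a point $x_0$, put $f(\gamma y)=(\gamma^{-1}f)(y)$. This is well defined because the stabilizer of $x_0$ is connected. It extends $f$ to a regular function on $\mathcal Y$.

The flow of $X$ on $\mathcal Y$ is periodic, and a periodic polynomial is constant. This proves (N).

We now find $\mathcal K$. Section 4 covers $d=2$, so let $d\ge3$. The map $\mu$ takes $\mathcal Y$ into the variety $\mathcal Z$ of skew matrices of rank at most 4, which has dimension $4d-6$.

A function $f\in\mathcal K$ Poisson commutes with $c,W,XW,X^2W$. Hence it commutes with $c,|\sigma|^2,\sigma\cdot\sigma',|\sigma'|^2$. The generic level sets of these four independent functions are finite unions of orbits of $\mathrm{SO}(d+1,\mathbb C)$. So $\mu$ has generic rank $4d-6$, and the four Hamiltonian fields span the kernel of $d\mu$. Therefore $f$ is locally constant on generic fibres of $\mu$.

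Let $\mu$ have rank 4 and image $V$, and let $\omega$ be the inverse symplectic form on $V$. The fibre over $\mu$ consists of the orthonormal pairs $x,e\in V$ with $\omega(x,e)=0$. For a given unit $x$, the vector $e$ lies in the plane

$$\Pi_x=\{e\in V:\ e\cdot x=0,\ \omega(x,e)=0\}.$$

For generic $\mu$, the vector $x$ runs over an irreducible 3-dimensional quadric. For generic $x$, the vector $e$ runs over an irreducible conic. The remaining part of the fibre has dimension at most 3. Since the generic fibre has pure dimension 4, it is irreducible. Thus $f$ is the pullback of a rational function on $\mathcal Z$.

Next, the image of $\mu$ omits only a set of codimension at least 2. For $d=3$ it omits nothing, because every bivector in $x^\perp\cong\mathbb C^3$ has the form $e\wedge\sigma$ with $e$ a unit vector.

For $d\ge4$ it suffices to consider matrices of rank 4 for which the scalar product on $V$ has rank at least 3. We need a unit $x$ with $\Pi_x$ not totally isotropic. If $V$ is nondegenerate, any unit $x$ will do. Otherwise a totally isotropic $\Pi_x$ must contain the radical of $V$, and we choose $x$ not $\omega$-orthogonal to the radical.

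Our rational function therefore has no polar divisor. By the first fundamental theorem of invariant theory [11], $\mathcal Z$ is the quotient of a vector space by $\mathrm{Sp}(4,\mathbb C)$, so it is normal. Hence the function is regular, and $f$ is a polynomial in the $\mu_Z$.

This proves part (a).

## 6. Generic metrics

We show that $\mathcal N=\mathbb C[c]$ for a generic metric. The scheme is like that of Kruglikov and Matveev for Killing tensors [12].

Fix a closed coordinate ball and integers $\nu\ge1$ and $m\ge r\ge0$. Let $E(g)$ be the space of solutions of $X^\nu f=0$ over the ball that have degree $r$ and are of degree at most $m$ in $e$. It contains $c^r$.

By section 3, a solution is obtained from its jet at the centre by integration along radii. The jets that give solutions are singled out by linear conditions. These conditions depend continuously on $g$, and analytically along a segment $(1-t)g+tg_0$. So the condition $\dim E(g)=1$ is open. It is also dense, provided it holds for one metric $g_0$.

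To construct $g_0$, start with a metric of curvature 1, with solution space $E_0$, and modify it in finitely many disjoint small balls. Outside these balls, every solution agrees with an element of $E_0$, by section 5 and (U). In particular it is killed by $X$ everywhere. Thus the solution space is identified with a subspace of $E_0$.

Suppose it contains an $f$ not proportional to $c^r$. The components of $f$ of each degree in $(\sigma,\sigma')$ are separately killed by $X$. Either a component of positive degree is nonzero, or $f=c^rf_0$ with $df_0\ne0$. In both cases, along some short unmodified geodesic arc, $f$ defines a nonzero homogeneous polynomial $\Psi$ of positive degree on normal Jacobi fields, and transport along the arc preserves $\Psi$.

In Fermi coordinates $(s,y)$ along the arc, add $-\chi(y)\langle K_1(s)y,y\rangle ds^2$ to the metric. Here $\chi$ is a cutoff, and $K_1$ is a small symmetric matrix supported inside the arc. The arc remains a geodesic, and its Jacobi operator changes by $K_1$.

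To first order, the transport changes by the Hamiltonian field of $\frac12\int\langle K_1J,J\rangle ds$. Quadratic forms in $J(s)$, for two nearby values of $s$, generate the whole symplectic Lie algebra. That algebra has no invariant polynomials of positive degree. Hence for some $K_1$ the new transport does not preserve $\Psi$, and $f$ does not extend across the new ball.

The solution space has become strictly smaller. Finitely many steps give $g_0$.

Intersect the resulting open dense sets over a countable base of balls and all $\nu,m,r$. By (U), the metrics in the intersection have $\mathcal N=\mathbb C[c]$ over every connected open set. Then (N) holds, and $\mathcal K=\mathbb C$ because $Yc\ne0$.

This proves part (c).

## 7. Closed surfaces

Let $M$ be a closed surface of nonconstant curvature. By sections 2 and 4, only (R) remains to be proved. We may assume that $M$ is oriented, that $h,\varphi$ are real, and, by section 3, that (N) fails.

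A prime denotes $X$, and *invariant* means killed by $X$. A *form of order $j$* is a homogeneous polynomial of degree $j$ in $\sigma,\sigma'$, with coefficients on $UM$ or an open subset of it. The field $X$ preserves order.

We use Poincaré recurrence repeatedly. A function that is polynomial in time along a recurrent orbit is constant on it. In particular, a nilpotent function on an invariant open subset of $UM$ is invariant.

### An adapted frame

Since (N) fails, there is a real form $T$ of order $j\ge1$ with $X^2T=0$ and $T_1=XT\ne0$. By (U), the invariant open set $\{T_1\ne0\}$ is dense. Let $z$ be a recurrent point in it, with images $z_i\to z$ at times $s_i\to\infty$. Transport of Jacobi fields gives $\gamma_i\in\mathrm{SL}_2(\mathbb R)$ with

$$T_1(z_i)\circ\gamma_i=T_1(z),\qquad T(z_i)\circ\gamma_i=T(z)+s_iT_1(z). \tag{20}$$

Orbits of $\mathrm{SL}_2(\mathbb R)$ on binary forms are embedded. So we may correct the $\gamma_i$ by matrices tending to the identity, and assume that they fix $T_1(z)$. Then $\tilde T_i\circ\gamma_i=T(z)+s_iT_1(z)$ with $\tilde T_i\to T(z)$. Hence the $\gamma_i$ are unbounded.

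A binary form with noncompact stabilizer is $\pm(A_1A_2)^{j/2}$ or $\pm A^j$, with real linear factors. The first case is impossible, because the stabilizer preserves the coefficient of $(A_1A_2)^{j/2}$ in every form.

In the second case the $\gamma_i$ act as unbounded shears $B\mapsto B+\beta_iA$, where $B$ is a complementary linear form. Let $q$ be the degree of $T(z)$ in $B$. If $q=0$, the $\tilde T_i$ are unbounded. If $q\ge2$, their coefficients at $B^{q-1}$ are unbounded. Thus $q=1$.

Consequently $T_1=\pm A^j$ and $T=\pm A^{j-1}B$, with smooth linear forms $A,B$ satisfying

$$XA=0,\qquad XB=A. \tag{21}$$

Their determinant is invariant. Let $\Omega$ be the dense invariant open set where $T_1$ and this determinant are nonzero. Dividing $A,B$ by an invariant function, we make the determinant $\pm1$. The common sign of $A,B$ is fixed by passing to a double cover of $\Omega$, where recurrence still holds.

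Write $\sigma=aB+bA$, and put $P=a^2$, $Q=ab$. Then $a''=-Ka$, and for some $\varepsilon=\pm1$,

$$ab'-a'b+a^2=\varepsilon,\qquad PQ'-P'Q+P^2=\varepsilon P. \tag{22}$$

By recurrence, nilpotent forms on invariant open subsets of $\Omega$ are polynomials in $A,B$ with invariant coefficients. Invariant linear forms are multiples of $A$. Let $\Omega_1\subset\Omega$ be the nonempty open set of orbits along which $K\not\equiv0$.

### The obstruction

The operator $\partial_\tau+X$ kills $c$, $A$ and $B_\tau=B-\tau A$. So exactness can be tested coefficient by coefficient in these variables. By (10) and recurrence, an exact scalar polynomial $\Psi_0+\Psi_1\tau+\Psi_2\tau^2$ satisfies

$$I(\Psi):=(\Psi_2-2\Psi_1'-4\Psi_0'')'=0. \tag{23}$$

Apply $I$ to the coefficients of $\sigma^2=(aB_\tau+(b+\tau a)A)^2$, and write $B$ for $B_\tau$. We obtain

$$\hat W=W_0B^2+2W_1AB+W_2A^2,\qquad W_0=-4P''',\quad W_1=-2P''-4Q'''. \tag{24}$$

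We claim that **along an orbit in $\Omega_1$ that is recurrent in both directions, $(W_0,W_1,W_2)$ does not stay in one line through the origin.**

Suppose it does. If $W_0\equiv0$, then $P$ is constant, and $K\equiv0$ along the orbit, which is excluded. Otherwise $W_1=\kappa W_0$ with $\kappa$ constant. Then $Q'+\frac12P-\kappa P'$ is a constant $\gamma$. With $\zeta=b-\kappa a$ and $\beta=2(\varepsilon-\gamma)$, equation (22) gives

$$4a'\zeta=a^2-\beta,\qquad 2a\zeta'=\gamma+\varepsilon-\tfrac32a^2. \tag{25}$$

Take a maximal interval on which $a'\ne0$. It is bounded by recurrence, and $a^2=\beta$ at both ends. Changing the signs of $a,\zeta$ if necessary, we see that $a$ increases from $-\sqrt\beta$ to $\sqrt\beta$. At its zero, (25) gives $\gamma+\varepsilon=0$, so $\zeta'=-\frac34a$.

After this zero, $\zeta$ is negative and decreasing. Hence $a'\le C(\sqrt\beta-a)$, and $a$ cannot reach $\sqrt\beta$ in finite time. This contradiction proves the claim.

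Now let $T$ be a nilpotent form of positive order on an invariant open set $\Omega'\subset\Omega$, with $\sigma\partial_{\sigma'}T_\tau$ exact. Up to a constant, $\sigma\partial_{\sigma'}$ is the Poisson bracket with $\sigma^2$ in the plane $(A,B_\tau)$. Applying $I$, we get $\{\hat W,T\}=0$. A nonzero binary form of positive order commutes with at most one line of quadratic forms. By the claim, $T=0$ on $\Omega'\cap\Omega_1$.

The first term of (17) preserves order, and the other two raise it. Induction on the order gives:

**(V)** *Let $f$ be a nilpotent polynomial in $\sigma,\sigma',c^{\pm1}$ over $\Omega'$, with no term of order zero. If $Yf_\tau$ is exact, then $f=0$ over $\Omega'\cap\Omega_1$.*

Testing integrals by their lowest terms along particular solutions is an idea of Ziglin [13].

### Terms of orders 0, 1 and 2

Let $h,\varphi$ be as in (R). Their terms of order zero are $c^rh_0$ and $c^{r-1}\varphi_0$, with $h_0,\varphi_0$ invariant.

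For an invariant function $\psi$, the function $y=\partial_\vartheta\psi$ solves $y''=-Ky$. Put

$$\mu_\psi=c\psi+\sigma y'-\sigma'y,\qquad \delta_\psi=\{\mu_\psi,\cdot\}. \tag{26}$$

On $UM$, $\delta_\psi$ is the contact vector field with Hamiltonian $\psi$. It commutes with $X$ and preserves the contact form. So it preserves volume, the order of forms, and area in the plane $(\sigma,\sigma')$. Also, $Y\mu_\psi=-\delta_\psi W$ has order exactly 2 or is zero.

Write $h=c^{r-1}\mu_{h_0}+\sum_{j\ge1}c^{r-j}\tilde h_j$, with nilpotent forms $\tilde h_j$ of order $j$. The terms of order 1 in $Yh_\tau-\varphi W$ show that $\sigma\partial_{\sigma'}(\tilde h_1)_\tau$ is exact. Hence $\tilde h_1=0$ on $\Omega_1$, and everywhere by (U).

If $r=0$, this says that $\partial_\vartheta h_0=0$, and (R) follows. Let $r\ge1$. The terms of order 2 show that

$$\sigma\partial_{\sigma'}(\tilde h_2)_\tau-\delta W-\varphi_0W\ \text{ is exact},\qquad \delta=\delta_{h_0}+(r-1)h_0X. \tag{27}$$

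The field $\delta$ also commutes with $X$ and preserves volume and area.

For invariant $\psi$, the function $\delta\psi$ is the Wronskian of $\partial_\vartheta\psi$ and $\partial_\vartheta h_0$. On $\Omega$, both define invariant linear forms, which are multiples of $A$. Hence **$\delta$ kills every invariant function.**

By (21) and preservation of area, $\delta A=0$ and $\delta B$ is an invariant multiple of $A$. In particular $\delta T_1=0$, and the flow of $\delta$ preserves $\Omega$. Thus recurrence applies to $\delta$ too.

Apply $I$ to (27). With $\delta$ acting on the coefficients $W_i$, we obtain

$$\delta\hat W=\{N,\hat W\}-\varphi_0\hat W. \tag{28}$$

Here $N$ is a real quadratic form in $A,B$ with invariant coefficients. The right side is a linear operator on $\hat W$ that is constant along both flows. The eigenvalues of $\{N,\cdot\}$ are $0,\pm\lambda$, with $\lambda$ real or purely imaginary. On a recurrent orbit of $\delta$, the solution $\hat W$ is a sum of eigenvectors with zero or purely imaginary eigenvalues.

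Where $\varphi_0\ne0$, this forces $\hat W$ into the kernel of the operator, which is at most a line. By the claim, $\varphi_0=0$ on $\Omega_1$. By (V) and (U), **$\varphi=0$.**

We next show that $\delta\hat W=0$. Recurrence gives this except on the open set where $\lambda=i\omega\ne0$. There $\delta(\delta^2+\omega^2)$ kills $W_0$ and $W_1$.

By (24), the function $\delta(\delta^2+\omega^2)P$ is nilpotent, hence invariant, hence killed by $\delta$. By recurrence for $\delta$, it vanishes. The same then holds for $Q$. So along $\delta$ the functions $P,Q$ have only the frequencies $0,\pm\omega$. Denote the components of frequency $\omega$ by a subscript $+$. The component of frequency $2\omega$ in (22) is

$$P_+Q_+'-P_+'Q_++P_+^2=0. \tag{29}$$

The eigenvector $\hat W_+$ is a multiple of $(B+\kappa A)^2$, where $\kappa$ is an invariant complex function. By (24), $Q_+'+\frac12P_+-\kappa P_+'$ is therefore invariant. It has frequency $\omega\ne0$ along $\delta$, so it vanishes.

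Put $U=Q_+-\kappa P_+$. Then $P_+=-2U'$, and (29) becomes $(U^2)''=0$. So $U^2$ is invariant and has frequency $2\omega$. It follows that $U=0$, $P_+=0$ and $\hat W_+=0$.

Thus $\delta\hat W=0$ on $\Omega$. By (24), $\delta P$ is invariant, so $\delta^2P=0$. Recurrence gives $\delta P=0$. Since $a''=-Ka$ and $\Omega$ is dense, **$\delta K=0$ on $UM$.**

### Higher orders

If $h_0\equiv0$, then $h=0$ by (V) and (U). Otherwise put $\psi=|h_0|^{1/r}$ on the dense invariant set $\{h_0\ne0\}$. There $\delta=\pm r\psi^{r-1}\delta_\psi$, so

$$0=\delta_\psi K=\psi\,\langle\mathrm{grad}K,e\rangle+\partial_\vartheta\psi\,\langle\mathrm{grad}K,e^\perp\rangle. \tag{30}$$

This says that $\psi/\langle\mathrm{grad}K,e^\perp\rangle$ is locally independent of $\vartheta$. So $\psi=\langle Z,e\rangle$ on some connected open subset $O$ of $\Omega_1$. Since $X\psi=0$, the local field $Z$ is Killing. Hence $\delta_\psi W=0$ over $O$.

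The form $W$ satisfies $X^3W+4KXW+2K'W=0$. By (30), so does $\delta_\psi W$. It therefore vanishes over the union $\Omega'$ of the orbits through $O$. Thus $X\mu_\psi=Y\mu_\psi=0$ over $\Omega'$.

With the appropriate sign, $h\mp\mu_\psi^r$ has no term of order zero. By (V) it vanishes over $\Omega'$. Hence $Xh=Yh=0$ over $\Omega'$. By (U), $Xh=0$ everywhere. Then $Yh$ is exact and independent of $\tau$, so it is nilpotent. By (U), it vanishes too.

This proves (R), and with it part (b).

## 8. Spherical coordinates

On the unit sphere, use the angles $\theta,\phi$ and the physical velocities $w^1,w^2$. Put $J=w^1\partial_{w^2}-w^2\partial_{w^1}$. The operator (1) is

$$L=k\Delta_w-w^1\partial_\theta-\frac{w^2}{\sin\theta}\partial_\phi+w^2\cot\theta\,J+\alpha\left(w^1\partial_{w^1}+w^2\partial_{w^2}+2\right). \tag{31}$$

The lifted Killing fields are

$$\hat Z_1=\cos\phi\,\partial_\theta-\cot\theta\sin\phi\,\partial_\phi+\frac{\sin\phi}{\sin\theta}J,\qquad \hat Z_2=[\partial_\phi,\hat Z_1],\qquad \hat Z_3=\partial_\phi. \tag{32}$$

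Every symmetry operator, even over a small connected patch, is a polynomial in (31) and (32). The operators $L$, $\hat Z_3$ and $\hat Z_1^2+\hat Z_2^2+\hat Z_3^2$ commute, but there are four phase variables.

A triaxial ellipsoid has no Killing field, so its only symmetry operators are the polynomials in $L$. Jacobi's quadratic integral, which separates its geodesic equation, has no counterpart for (1).

## DISCUSSION

1. **External forces.** Add to $L$ any smooth term $F^i(x)\partial_{v^i}+B^i_j(x)v^j\partial_{v^i}+C(x)$. This covers potential and magnetic forces and variable friction. The term has weight at most 3, so $H$ is unchanged. The symbol of every symmetry operator is still a polynomial in $H$ and the $\mu_Z$. Part (c) remains true, with the same residual set for all such terms.

2. **Separation of variables.** In cases (a)–(c), with or without forces, a commutative algebra of operators containing $L$ has at most $2d-1$ algebraically independent elements.

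   Indeed, its symbols Poisson commute. For constant curvature and $d\ge3$, the variety $\mathcal Z$ has dimension $4d-6$, and its generic coadjoint orbits have dimension $4d-8$. For $d=2$ these numbers are 3 and 2. Together with $H$, this allows transcendence degree at most $2d-1$. In the other cases it is at most 2.

   The algebra $\mathbb C[H,\mu]$ embeds in a polynomial ring. Restriction to a generic affine subspace of dimension $2d-1$ is injective on our symbols. So there are only $O(l^{2d-1})$ linearly independent operators of weight at most $l$, too few for $2d$ algebraically independent ones.

   Complete separation in the usual sense, where the $2d$ separation constants are eigenvalues of independent commuting differential operators, is therefore impossible for these metrics in any coordinates.

3. **Riemannian cubics.** Statement (A) also lists all polynomial first integrals of Riemannian cubics for these metrics. For the two-sphere, numerical evidence that this system is not integrable was given in [8].

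4. **Limits of the result.** The Theorem does not extend to all non-flat metrics. On a product, the operator of each factor commutes with $L$. For $\alpha=0$, a proper homothety gives a time-dependent symmetry. We have not classified the symmetries of arbitrary non-compact surfaces, or of arbitrary metrics in dimension $d\ge3$. Sections 1–3 apply to any metric: whenever (R) holds, all symbols of symmetry operators lie in $\mathcal K[H]$.

______________________________
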